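\documentclass{amsart}
\usepackage{amssymb}

\newcommand\Cx{\mathbb{C}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\Id{\mathrm{Id}}
\newcommand\supp{\operatorname{supp}}
\newcommand\WF{\mathrm{WF}'_h}
\newcommand\Xb{\overline{X}}
\newcommand\bL{{}^{\mathrm b}\Lambda}
\newcommand\CIc{\mathcal{C}^\infty_c}
\newcommand\Psic{\Psi_h^{\mathrm{comp}}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The resolvent on forms by a change of gauge]{Continuation and high
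energy estimates for the resolvent on forms on asymptotically hyperbolic
spaces by a change of gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vasy's theorem that the coexact and exact parts of
the resolvent of the Hodge Laplacian on an even asymptotically hyperbolic
space continue meromorphically, with high energy estimates in strips.
Inserting a weight into the term $d\delta$ does not change the coexact part of
the resolvent, but it makes the operator scalar to leading order at the
conformal boundary. Thus no ambient Lorentzian space and no enlarged system
are needed. The analysis at the boundary is reduced to a single commutator
inequality for the adjoint, which we prove directly.
\end{abstract}

\maketitle

\section{Introduction}
Let $(X,g)$ be an even asymptotically hyperbolic manifold of dimension $n$.
Thus $X$ is the interior of a compact manifold with boundary $Y$, and near $Y$
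$$
g=\frac{dx^2+g_\mu}{x^2},\qquad \mu=x^2,
$$
where $x$ is a boundary defining function and $g_\mu$ is a family of metrics
on $Y$, smooth in $\mu$ up to $\mu=0$. We extend $x$ to a positive smooth
function on $X$. Throughout, $\Xb$ is the compactification with the even smooth
structure, in which $\mu$ defines the boundary. Besides $\Lambda^k\Xb$ we use
the bundle $\bL^k\Xb$, whose smooth sections near $Y$ are the forms
\begin{equation}\label{eq:split}
u=u_T+\frac{d\mu}{\mu}\wedge u_N,
\end{equation}
with $u_T$ and $u_N$ forms on $Y$ depending smoothly on $\mu\geq0$.

Let $\Delta_k=\delta d+d\delta$ be the Laplacian on $k$-forms. It is
non-negative and essentially self-adjoint on $\CIc(X)\subset L^2_g$. Put
$\nu=(n-2k-1)/2$. We give a new proof of the main theorem of
\cite{Vasy:Forms}.

\begin{thm}\label{thm:main}
The families
$$
\cR_{\delta d}(\sigma)=\delta d\,(\Delta_k-\sigma^2-\nu^2)^{-1},\qquad
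\cR_{d\delta}(\sigma)=d\delta\,(\Delta_k-\sigma^2-(\nu+1)^2)^{-1}
$$
extend meromorphically from $\im\sigma\gg1$ to $\Cx$, and their poles have
finite rank. Let $C_0>0$ and $s+3/2>C_0$. Suppose that $g$ is non-trapping, in
which case we set $\varkappa=0$, or mildly trapping of order $\varkappa$ in
$|\im\sigma|<C_0$. Then there are $C,R$ such that for $|\im\sigma|<C_0$,
$|\re\sigma|>R$ there are no poles, and
\begin{equation}\label{eq:main}
\|\cR_\bullet(\sigma)\|_{\cY^{s+1}_\bullet\to\cX^s_\bullet}
\leq C|\sigma|^{1+\varkappa},\qquad \bullet=\delta d,\ d\delta.
\end{equation}
\end{thm}

Non-trapping means that every geodesic tends to $Y$ in both time directions.
Mild trapping is a polynomial bound for a model problem with absorption, stated
in Definition~\ref{def:mild}. The spaces are
$$
\cX^s_{\delta d}=x^{\nu-i\sigma}\bar H^s_{|\sigma|^{-1}}(\Xb;\Lambda^k\Xb),\quad
\cX^s_{d\delta}=x^{\nu+1-i\sigma}\bar H^s_{|\sigma|^{-1}}(\Xb;\bL^k\Xb),\quad
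\cY^{s}_\bullet=x^2\cX^{s}_\bullet.
$$
Here $\bar H^s_h$ is the Sobolev space of distributions extendible across $Y$,
with each derivative weighted by $h$. Since $u$ is an $\bar H^s_h$ section of
$\bL^k\Xb$ exactly when $\mu u$ and $d\mu\wedge u$ are $\bar H^s_h$ sections of
$\Lambda\Xb$, these are the spaces of \cite{Vasy:Forms}.\footnote{The displayed
definition of $\cX^s_{d\delta}$ in the introduction of \cite{Vasy:Forms} has
$s+1$ in place of $s$. This is a misprint: the order is $s$ in the estimate
derived in Section~2 there, and it has to be $s$ for the Hodge star isomorphism
stated there.} The continuation of $(\Delta_k-\lambda)^{-1}$ itself,
\cite[Corollary~1.2]{Vasy:Forms}, follows as in that paper by writing
$\lambda(\Delta_k-\lambda)^{-1}=(\delta d+d\delta)(\Delta_k-\lambda)^{-1}-\Id$.

For functions, the continuation goes back to Mazzeo and Melrose
\cite{Mazzeo-Melrose} and Guillarmou \cite{Guillarmou}. Vasy
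\cite{Vasy:Kerr,Vasy:AH} obtained it together with high energy estimates by
conjugating by a power of $\mu$, dividing by $\mu$, and extending the operator
across $Y$. We take this conjugation, and the choice of Sobolev spaces, from
his work. His method was simplified by Zworski \cite{Zworski} and by Dyatlov
and Zworski \cite[Chapter~5]{DZ:Book}, and Warnick \cite{Warnick} developed a
related approach by energy estimates. For forms, hyperbolic quotients were
treated by Carron and Pedon \cite{Carron-Pedon}. The conjugation does not apply
to $\Delta_k$ directly, because $u_T$ and $u_N$ have different indicial roots.
In \cite{Vasy:Forms} this is overcome by passing to the wave operator of a
Lorentzian metric in dimension $n+1$, whose Mellin transform is a system on
$\Lambda^k\oplus\Lambda^{k-1}$ to which \cite{Vasy:Kerr} applies. Hadfield
\cite{Hadfield} follows the same route for symmetric tensors.

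The present proof rests on two observations. First, $\cR_{\delta d}$ is
unaffected if $\Delta_k$ is replaced by
$$
L=\delta d+d\circ(\mu^{-1}\delta\mu),
$$
and a product of two-by-two matrices shows that $L$ has a scalar indicial
operator on $\bL^k\Xb$. Second, it is enough to estimate the adjoint of the
conjugated operator on distributions supported in $\Xb$. One inequality with an
explicit commutant, Proposition~\ref{prop:boundary}, then gives the Fredholm
property and the invertibility for large imaginary $\sigma$. It also gives the
high energy estimates, since escaping trajectories cross $Y$ in finite time and
such distributions vanish on the other side. We need no estimate above the
regularity threshold, no complex absorption or hyperbolic problem beyond $Y$,
no asymptotic expansion of solutions, and no gluing theorem. We quote only
general facts: the semiclassical calculus with its elliptic and real principal
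type estimates, and basic Fredholm theory.

Several ingredients have precedents. Lower order changes of gauge are used to
move indicial roots in general relativity, see for instance \cite{Hintz-Vasy}.
The matrices of $d$ and $\delta$, which we rederive, are computed in another
frame in \cite[Section~3]{Vasy:Forms}. Proposition~\ref{prop:boundary} is a
version of the low regularity radial estimate of Melrose \cite{Melrose} and
Vasy \cite{Vasy:Kerr}, with a commutant modelled on the red-shift multiplier of
Dafermos and Rodnianski \cite{Dafermos-Rodnianski}, see also \cite{Warnick}.
Supported distributions serve for the adjoint problem in \cite{Zworski,DZ:Book}
as well. Our treatment of trapping is a dual form of the idea of Datchev and
Vasy \cite{Datchev-Vasy}.

Section~\ref{sec:gauge} relates $L$ to the resolvent,
Section~\ref{sec:conformal} computes $L$ near $Y$, and
Section~\ref{sec:analysis} contains the estimates.

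\section{The Laplacian and a change of gauge}\label{sec:gauge}
We write $\la\cdot,\cdot\ra_g$ for the inner product of $L^2_g$, and $\dagger$
for formal adjoints with respect to it. The vector field $V=\nabla\log\mu$ has
bounded length, and
$$
L=\Delta_k-d\,\iota_V,\qquad L^\dagger=\Delta_k-\frac{d\mu}{\mu}\wedge\delta.
$$
Hence both operators are elliptic in $X$, and
\begin{equation}\label{eq:intertwine}
\delta d\,L=\Delta_k\,\delta d,\qquad
L^\dagger w=\Delta_kw\ \text{ if }\ \delta w=0.
\end{equation}

\begin{lemma}\label{lemma:gauge}
{\rm (i)} If $\lambda$ is sufficiently negative, then $L-\lambda$ and
$L^\dagger-\lambda$ annihilate no non-zero element of $L^2_g$.

{\rm (ii)} Let $\lambda\notin[0,\infty)$. If $(L-\lambda)w=f$ in $X$ and
$f,\delta dw\in L^2_g$, then $\delta dw=\delta d(\Delta_k-\lambda)^{-1}f$.
Moreover, $\delta d(\Delta_k-\lambda)^{-1}$ vanishes on $d\,\CIc(X)$.
\end{lemma}

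\begin{proof}
(i) A null solution $w$ is smooth. Take $\chi\in\CIc(X;[0,1])$ with
$|d\chi|_g\leq1$, pair the equation with $\chi^2w$ and integrate by parts. For
either operator this gives, in $L^2_g$ norms,
$$
\lambda\|\chi w\|^2\geq\|\chi dw\|^2+\|\chi\delta w\|^2
-C\|w\|\big(\|\chi dw\|+\|\chi\delta w\|+\|w\|\big)\geq-C_1\|w\|^2,
$$
where $C_1$ depends only on $\sup|V|_g$. By completeness we can let $\chi\to1$,
so $w=0$ if $\lambda<-C_1$.

(ii) The inequality $\|\delta du\|\leq\|\Delta_ku\|$ holds on $\CIc(X)$, hence
on the domain of $\Delta_k$. So $\delta dw$ and
$\delta d(\Delta_k-\lambda)^{-1}f$ both lie in $L^2_g$, and by
\eqref{eq:intertwine} both solve $(\Delta_k-\lambda)u=\delta df$. By essential
self-adjointness this equation has at most one $L^2_g$ solution. The last claim
follows from the same uniqueness, as $\delta d\,d=0$.
\end{proof}

\section{Conformally compact spaces}\label{sec:conformal}
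From now on
$$
\lambda=\sigma^2+\nu^2,\qquad \alpha=(\nu-i\sigma)/2,\qquad E=\bL^k\Xb,
$$
and
$$
P_\sigma=\mu^{-\alpha-1}(L-\lambda)\mu^\alpha,\qquad
Z_\sigma=\mu^{-\alpha}\,\delta d\,\mu^\alpha.
$$
Near $Y$ we identify $E$ with $\Lambda^kY\oplus\Lambda^{k-1}Y$ by
\eqref{eq:split}. We denote by $\delta_Y$ and $\Delta_Y$ the codifferential and
the Laplacian of $g_\mu$, and put $D_\mu=-i\pa_\mu$.

\begin{lemma}\label{lemma:form}
The operators $P_\sigma$, acting on $E$, and $Z_\sigma$, acting from $E$ to
$\Lambda^k\Xb$, have coefficients smooth on $\Xb$. They are polynomials of
total degree two in $\sigma$ and the derivatives. Near $Y$,
\begin{equation}\label{eq:P}
P_\sigma=4D_\mu\mu D_\mu-4\sigma D_\mu+\Delta_Y+B_1+\sigma B_0,
\end{equation}
where $B_0$ is a smooth endomorphism and $B_1$ is a first order operator in
$\mu\pa_\mu$ and $\pa_y$ with smooth matrix coefficients.
\end{lemma}

\begin{proof}
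Only a neighborhood of $Y$ matters. Let $\theta=\mu\pa_\mu$. On $j$-forms we
have $|u|_g^2=\mu^j|u_T|_{g_\mu}^2+4\mu^{j-1}|u_N|_{g_\mu}^2$, and the volume
density is $\frac12\mu^{-(n-1)/2}\frac{d\mu}{\mu}\,dg_\mu$. Integration by
parts therefore gives
$$
d=\begin{bmatrix}d_Y&0\\ \theta&-d_Y\end{bmatrix},\qquad
\delta=\begin{bmatrix}\mu\delta_Y&-4\big(\theta+j-\frac{n+1}2+\mu\beta\big)\\
0&-\mu\delta_Y\end{bmatrix}.
$$
Here $\beta$ is a smooth endomorphism of $\Lambda Y$, preserving degrees, which
comes from $\pa_\mu g_\mu$. Since $\mu^{-1}\theta\mu=\theta+1$, the operator
$\mu^{-1}\delta\mu$ on $k$-forms has the same matrix as $\delta$ on
$(k+1)$-forms, with upper right entry $\Theta=-4(\theta-\nu+\mu\beta)$. Hence
$$
\delta d=\begin{bmatrix}\mu\delta_Yd_Y+\Theta\theta&-\Theta d_Y\\
-\mu\delta_Y\theta&\mu\delta_Yd_Y\end{bmatrix},\qquad
L=\begin{bmatrix}\mu\Delta_Y+\Theta\theta&[d_Y,\Theta]\\
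[\theta,\mu\delta_Y]&\mu\Delta_Y+\theta\Theta\end{bmatrix}.
$$
Conjugation by $\mu^\alpha$ replaces $\theta$ by $\theta+\alpha$. The second
row of $\delta d$ is divisible by $\mu$, which proves the claim about
$Z_\sigma$. Both commutators in $L$ are $\mu$ times first order operators along
$Y$, so
$$
L=-4\theta(\theta-\nu)+\mu(\Delta_Y+B),
$$
with $B$ of first order in $\theta$ and $\pa_y$. Finally,
$-4(\theta+\alpha)(\theta+\alpha-\nu)-\lambda=-4\theta^2+4i\sigma\theta$, and
division by $\mu$ gives \eqref{eq:P}.
\end{proof}

It suffices to prove Theorem~\ref{thm:main} for $\cR=\cR_{\delta d}$. Indeed,
the Hodge star intertwines $\delta d$ in degree $n-k$ with $d\delta$ in degree
$k$, and the value of $\nu$ in degree $n-k$ is $-(\nu+1)$. Since
$d\mu=2x\,dx$, the star maps $\Lambda^{n-k}\Xb$ isomorphically onto
$x^{2(\nu+1)}\,\bL^k\Xb$, so it also matches the spaces in \eqref{eq:main}. If
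$X$ is not orientable, we twist by the flat orientation line bundle, which
changes nothing in the proof. Further, complex conjugation exchanges $\sigma$
and $-\bar\sigma$, so in \eqref{eq:main} we may assume $\re\sigma>0$.

Embed $\Xb$ in its double $\tilde X$. Extend $E$, and extend $P_\sigma$ so that
\eqref{eq:P} holds in a two-sided collar of $Y$, cutting it off further out.
Fix a smooth density on $\tilde X$ and a Hermitian metric on $E$, both
independent of $\mu$ in the collar. We write $\la\cdot,\cdot\ra$ and $*$ for
the resulting inner product and adjoints. Over $X$ we have
$\la u,v\ra=\la u,Jv\ra_g$, where $J$ is an invertible bundle map bounded by a
power of $\mu$. To a distributional section $v$ of $E$ we associate the
$k$-form $v^\sharp=\mu^{-\bar\alpha-1}Jv$ on $X$. Then, for $u\in\CIc(X)$,
\begin{equation}\label{eq:sharp}
\la u,v\ra=\la\mu^{\alpha+1}u,v^\sharp\ra_g,\qquad\text{and so}\qquad
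(L^\dagger-\bar\lambda)v^\sharp=\mu\,(P_\sigma^*v)^\sharp.
\end{equation}

Write $\sigma=h^{-1}+\omega$, with $0<h\leq1$ and $\omega$ bounded, and set
$$
Q=h^2P_\sigma^*.
$$
This semiclassical differential operator has the real scalar principal symbol
$p=\mu^{-1}(|\zeta-d\log x|_g^2-1)$ over $X$. In the collar, with
$\zeta=\xi\,d\mu+\eta\cdot dy$ and $|\eta|=|\eta|_{g_\mu}$,
$$
p=4\mu\xi^2-4\xi+|\eta|^2.
$$
Over $X$, the shift $\zeta\mapsto\zeta-d\log x$ identifies $\{p=0\}$ with the
unit cosphere bundle $S^*X$, and the flow of $H_p$ with a reparametrized
geodesic flow. We use this identification freely. Let $\Gamma_f$ and $\Gamma_b$
be the sets of points of $S^*X$ whose geodesics remain in a compact set in
forward, resp.\ backward, time. The trapped set is
$\Gamma=\Gamma_f\cap\Gamma_b$.

\begin{lemma}\label{lemma:flow}
The sets $\Gamma_f,\Gamma_b$ are closed, $\Gamma$ is compact, and forward
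trajectories in $\Gamma_f$ accumulate on $\Gamma$. The forward trajectory of
$H_p$ from any point of $S^*X\setminus\Gamma_f$ enters $\mu<0$ in finite time.
\end{lemma}

\begin{proof}
On $\{p=0\}$, in the part $\mu>0$ of the collar, $|\eta|^2=4\xi(1-\mu\xi)$.
Thus $\xi\geq0$ and $|\eta|^2\leq4\xi$, and along $H_p$
$$
\dot\mu=8\mu\xi-4,\qquad \dot\xi=-4\xi^2-\pa_\mu|\eta|^2\leq-4\xi^2+C\xi.
$$
If $\dot\mu=0$ and $\mu$ is small, then $\xi=1/(2\mu)$ is large, so
$\ddot\mu=8\mu\dot\xi<0$. Hence once $\mu$ is small and decreasing it keeps
decreasing. Its limit is $0$, since otherwise the limit set would contain a
geodesic with $\mu$ small and constant. So leaving all compact sets is an open
condition and implies $\mu\to0$, while $\mu$ is bounded below on $\Gamma$. This
gives the first sentence. On a trajectory with $\mu\to0$, the inequality for
$\dot\xi$ keeps $\xi$, hence $\eta$, bounded. Therefore $\dot\mu\to-4$, and the
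trajectory crosses $\mu=0$ in finite time.
\end{proof}

\section{Analysis}\label{sec:analysis}
We use the semiclassical calculus as in \cite[Appendix~E]{DZ:Book}, and write
$\|\cdot\|_r$ for the norm of $H^r_h(\tilde X;E)$. Let $\dot H^r$ be the
subspace of $H^r(\tilde X;E)$ of distributions supported in $\Xb$. It contains
$\CIc(X)$ densely, and it is dual to $\bar H^{-r}$, also with the semiclassical
norms; see \cite[Appendix~B.2]{Hormander}. All the analysis at $Y$ is contained
in the following estimate.

\begin{prop}\label{prop:boundary}
Let $r\in\mathbb{R}$, let $0<h\leq1$, and let $\omega$ range over a compact
subset of $\{\im\omega>r-1/2\}$. There are $C$ and $\chi\in\CIc(X)$ such that
any distribution $v$ supported in $\Xb$ with $Qv\in H^{r-1}$ lies in $H^r$ and
satisfies
\begin{equation}\label{eq:boundary}
\|v\|_r\leq C\big(h^{-1}\|Qv\|_{r-1}+\|\chi v\|_r+h^{1/2}\|v\|_{r-1/2}\big).
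\end{equation}
\end{prop}

\begin{proof}
We may assume $v\in H^{r-1/2}$. Indeed, $v\in H^{r-j/2}$ for some $j$, and the
condition on $\omega$ persists when $r$ is lowered, so we can gain half a
derivative at a time. Suppose first that $v$ is supported in $|\mu|\leq\ep$,
with $\ep$ to be chosen.

Use a metric on $\tilde X$ for which $|\zeta|^2=\xi^2+|\eta|^2$ in the collar.
For $K\geq1$ and a regularizing parameter $0<\tau\leq1$, put
$$
m=\la\zeta\ra^{r-1}\la\tau\zeta\ra^{-1},\qquad a_0=e^{-K\mu}m^2,\qquad
a_1=(\xi+1)a_0.
$$
Let $A_0,A_1$ be symmetric quantizations of $a_0,a_1$, cut off outside a fixed
neighborhood of $Y$, and let $M_\tau$ quantize $\la\zeta\ra m$. Consider
$$
T=\frac ih(Q^*A_1-A_1Q)+\frac K2(Q^*A_0+A_0Q).
$$
This family is bounded in $\Psi_h^{2r}$, uniformly in $\tau$. Near $Y$ its
principal symbol is
$$
t=H_pa_1+2q_1a_1+Kpa_0,
$$
where $q_1$ is the Hermitian principal symbol of $(Q-Q^*)/(2ih)$. By
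\eqref{eq:P},
$$
q_1=4(\im\omega)\xi+O(\la\eta\ra+|\mu\xi|).
$$

We estimate $t/a_0$ from below, with constants $C$ independent of $K$ and
$\tau$. The term in which $H_p$ falls on $e^{-K\mu}$ combines with $Kp$ to give
$$
K\big(p-(\xi+1)(8\mu\xi-4)\big)=K(4+|\eta|^2-4\mu\xi^2-8\mu\xi).
$$
When $H_p$ falls on $(\xi+1)m^2$, all terms except the one from
$-4\xi^2\pa_\xi$ vanish at $\eta=0$ and contribute $O(|\eta|\la\zeta\ra)$. That
one contributes
$$
-4\xi^2-8\xi^3(\xi+1)\Big(\frac{r-1}{\la\zeta\ra^2}
-\frac{\tau^2}{\la\tau\zeta\ra^2}\Big)\geq(4-8r)\xi^2-C\la\eta\ra\la\zeta\ra.
$$
Adding $2q_1(\xi+1)$, we obtain the inequality of Hermitian matrices
$$
t/a_0\geq8\big(\im\omega+\tfrac12-r\big)\xi^2+K\la\eta\ra^2
-C\la\eta\ra\la\zeta\ra-CK|\mu|\la\zeta\ra^2.
$$
The coefficient of $\xi^2$ is positive. Choosing first $K$ large and then $\ep$
small, we get $t\geq2c\la\zeta\ra^2m^2$ on $|\mu|\leq2\ep$, for some $c>0$.

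On this set $t=(c+e^2)\la\zeta\ra^2m^2$, where $e$ is a Hermitian symbol
bounded in $S^0$. Quantizing this identity gives G{\aa}rding's inequality
$$
\la Tv,v\ra\geq c\|M_\tau v\|_0^2-Ch\|v\|_{r-1/2}^2.
$$
On the other hand, $a_0$ and $a_1$ are products of $\la\zeta\ra m$ with symbols
bounded in $S^{r-1}$, so the definition of $T$ gives
$$
\la Tv,v\ra\leq Ch^{-1}\|Qv\|_{r-1}\big(\|M_\tau v\|_0+h\|v\|_{r-1}\big).
$$
The pairings are justified, because for $\tau>0$ the operators $Q^*A_j$ and
$A_jQ$ have order at most $2r-1$. Thus
$\|M_\tau v\|_0\leq Ch^{-1}\|Qv\|_{r-1}+Ch^{1/2}\|v\|_{r-1/2}$, uniformly in
$\tau$. Let $\tau\to0$. As $M_0$ is elliptic of order $r$, we get $v\in H^r$
and \eqref{eq:boundary} without the term $\|\chi v\|_r$.

A general $v$ is in $H^{r+1}_{\mathrm{loc}}(X)$ by ellipticity. Apply what we
have proved to $\chi_0v$, where $\chi_0$ is supported in $|\mu|<\ep$ and equals
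$1$ near $Y$. Since $v=0$ in $\mu<0$, both $\|(1-\chi_0)v\|_r$ and
$h^{-1}\|[Q,\chi_0]v\|_{r-1}$ are bounded by $C\|\chi v\|_r$ for a suitable
$\chi\in\CIc(X)$.
\end{proof}

We turn to the continuation. Let
$\cD^r=\{v\in\dot H^r:\ P_0^*v\in\dot H^{r-1}\}$, with the graph norm. As
$P_\sigma-P_0$ is of first order, $P_\sigma^*:\cD^r\to\dot H^{r-1}$ is bounded,
and it is a polynomial in $\bar\sigma$.

\begin{prop}\label{prop:Fredholm}
Let $r\leq1$. In the half-plane $\im\sigma>r-1/2$, the operator
$P_\sigma^*:\cD^r\to\dot H^{r-1}$ has an inverse $S_\sigma$ which is
meromorphic in $\bar\sigma$, with poles of finite rank.
\end{prop}

\begin{proof}
Take $h=1$ in \eqref{eq:boundary} and bound $\chi v$ by interior ellipticity.
This gives
$$
\|v\|_{H^r}\leq C\big(\|P_\sigma^*v\|_{H^{r-1}}+\|v\|_{H^{r-1/2}}\big),
\qquad v\in\cD^r.
$$
So $P_\sigma^*$ has finite dimensional kernel and closed range. The index of
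such operators, possibly $-\infty$, is locally constant
\cite[Section~19.1]{Hormander}. By the analytic Fredholm theorem
\cite[Appendix~C]{DZ:Book}, it is therefore enough to prove invertibility at
one point. We take $\sigma=iN$, with $N$ a large integer, so that
$\lambda=\nu^2-N^2$ and $\alpha=(\nu+N)/2$.

If $P_\sigma^*v=0$, then $v\in\dot H^N$ by Proposition~\ref{prop:boundary}, so
$\mu^{-N}v\in L^2(\Xb)$ by Hardy's inequality. Hence
$v^\sharp\in\mu^{N/2-C}L^2(\Xb)$, with $C$ independent of $N$, and this space
lies in $L^2_g$ for large $N$. By \eqref{eq:sharp} and
Lemma~\ref{lemma:gauge}(i), $v=0$.

If $u\in\bar H^{1-r}\subset L^2(\Xb)$ annihilates the range, then testing
against $\CIc(X)$ gives $(L-\lambda)\mu^\alpha u=0$ in $X$. For large $N$ we
have $\mu^\alpha u\in L^2_g$, so $u=0$ by the same lemma.
\end{proof}

Put $r=-s-1$ and $G_\sigma=S_\sigma^*:\bar H^{s+1}\to\bar H^{s+2}$. This family
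is meromorphic in $\im\sigma>-s-3/2$, with poles of finite rank. Since
$S_\sigma P_\sigma^*=\Id$ on $\CIc(X)$, we have $P_\sigma G_\sigma=\Id$ in $X$.
The inverses $S_\sigma$ for different $s$ agree where both are defined, hence
so do the $G_\sigma$. For $s\geq0$, $\im\sigma\gg1$ and
$f\in\mu^{\alpha+1}\bar H^{s+1}$, Lemma~\ref{lemma:gauge}(ii) applies to
$w=\mu^\alpha G_\sigma\mu^{-\alpha-1}f$, because
$\delta dw\in\mu^\alpha\bar H^s\subset L^2_g$. Therefore
\begin{equation}\label{eq:formula}
\cR(\sigma)=\mu^\alpha Z_\sigma G_\sigma\mu^{-\alpha-1}.
\end{equation}
As $s$ can be taken arbitrarily large, this continues $\cR(\sigma)$ to $\Cx$
with poles of finite rank, which is the first part of Theorem~\ref{thm:main}.

For the high energy estimates we recall two standard facts. Let $\Psic$ denote
the compactly supported and compactly microlocalized operators. We say that
$u=O(\cE)$ at a point of the cotangent bundle if $\|Au\|_{L^2}\leq C\cE$ for
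some $A\in\Psic$ elliptic at that point. Let $\mathcal{Q}$ be a semiclassical
operator on a vector bundle, with scalar principal symbol $p-iq$, where $p$ and
$q$ are real. The following hold up to errors $O(h^\infty)$ times a local
Sobolev norm of $u$ of any fixed order.
\begin{enumerate}
\item[(E)] If $\mathcal{Q}u=O(\cE)$ at a point where $p-iq\neq0$, then
$u=O(\cE)$ there. Where $\mathcal{Q}$ is elliptic at fiber infinity, the same
holds in Sobolev norms, with a gain of the order of $\mathcal{Q}$.
\item[(P)] Let $\gamma$ be a compact segment of an integral curve of $H_p$,
with $q\geq0$ near $\gamma$ and $\mathcal{Q}u=O(h\cE)$ along $\gamma$. If
$u=O(\cE)$ at the initial point of $\gamma$, then $u=O(\cE)$ at its final
point. If $q=0$, the two points may be interchanged.
\end{enumerate}
See \cite[Theorems~E.33 and E.47]{DZ:Book}, and
\cite[Propositions~2.4 and 2.5]{DZ:Zeta} for vector bundles. In (P) only a
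neighborhood of $\gamma$ matters, so the order of $\mathcal{Q}$ is irrelevant.

\begin{prop}\label{prop:high}
Under the hypotheses of Theorem~\ref{thm:main}, let $r=-s-1$,
$|\im\sigma|<C_0$, and let $h=1/\re\sigma>0$ be small. If $v\in\cD^r$ and
$\delta v^\sharp=0$, then
$$
\|v\|_r\leq Ch^{-1-\varkappa}\|Qv\|_{r-1}.
$$
\end{prop}

\begin{proof}
Let $\cE=h^{-1}\|Qv\|_{r-1}+h^{1+\varkappa}\|v\|_r$. The second term takes care
of all $O(h^\infty)$ errors. By (E), $v=O(\cE)$ off $\{p=0\}$. By
Lemma~\ref{lemma:flow}, the forward trajectory from a point of
$S^*X\setminus\Gamma_f$ reaches $\mu<0$, where $v$ vanishes. So (P) gives
\begin{equation}\label{eq:escape}
v=O(\cE)\ \text{ at every point of }T^*X\setminus\Gamma_f.
\end{equation}
If $g$ is non-trapping, then $\Gamma_f$ is empty. If $g$ is mildly trapping,
Lemma~\ref{lemma:trapped} below gives $v=O(h^{-\varkappa}\cE)$ near $\Gamma$,
and then on all of $\Gamma_f$ by Lemma~\ref{lemma:flow} and (P). In both cases,
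a microlocal partition of unity and the ellipticity of $Q$ at fiber infinity
over $X$ give $\|\chi v\|_r\leq Ch^{-\varkappa}\cE$. Since $r-1/2<-C_0$, the
estimate \eqref{eq:boundary} applies, and it yields
$$
\|v\|_r\leq Ch^{-1-\varkappa}\|Qv\|_{r-1}+Ch^{1/2}\|v\|_r.
$$
For small $h$ the last term is absorbed.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Let $\sigma$ be as in Proposition~\ref{prop:high}, and not a pole of
$G_\sigma$. For $\psi\in\CIc(X;\Lambda^kX)$ put $v=S_\sigma Z_\sigma^*\psi$. By
Lemma~\ref{lemma:gauge}(ii) and analytic continuation, $\cR(\sigma)d\phi=0$ for
all $\phi\in\CIc(X;\Lambda^{k-1}X)$. So by \eqref{eq:sharp} and
\eqref{eq:formula},
$$
\la d\phi,v^\sharp\ra_g=\la\mu^{-\alpha-1}d\phi,v\ra
=\la\mu^{-\alpha}\cR(\sigma)d\phi,\psi\ra=0,
$$
that is, $\delta v^\sharp=0$. Also $Qv=h^2Z_\sigma^*\psi$, and $h^2Z_\sigma^*$
is a semiclassical differential operator of order two by
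Lemma~\ref{lemma:form}. Proposition~\ref{prop:high} now gives
$$
|\la Z_\sigma G_\sigma f,\psi\ra|=|\la f,v\ra|
\leq Ch^{-1-\varkappa}\|f\|_{\bar H^{s+1}_h}\|\psi\|_{H_h^{-s}}.
$$
By duality, $Z_\sigma G_\sigma:\bar H^{s+1}_h\to\bar H^s_h$ has norm at most
$Ch^{-1-\varkappa}$. In particular its singularities in this region are
removable. As smooth sections of $\Lambda^k\Xb$ are smooth sections of $E$,
\eqref{eq:formula} turns this bound into \eqref{eq:main}.
\end{proof}

It remains to treat the trapped set. As before, $|\im\sigma|<C_0$ and
$h=1/\re\sigma>0$ is small. By a \emph{model} we mean a semiclassical
differential operator $\cP$ on $X$, with scalar principal symbol
$|\zeta|_g^2-1$, which acts on a Hermitian bundle having $\Lambda^kX$ as an
orthogonal summand and satisfies
$$
\cP^\dagger w=h^2(\Delta_k-\bar\lambda)w\quad\text{for coclosed $k$-forms }w.
$$
The two examples of interest are $h^2(\Delta_k-\lambda)$ itself and the system
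used in \cite{Vasy:Forms},
\begin{equation}\label{eq:system}
h^2\begin{bmatrix}\Delta_k-\sigma^2-\nu^2&2d\\
-2\delta&\Delta_{k-1}-\sigma^2-(\nu+2)^2\end{bmatrix}.
\end{equation}

\begin{Def}\label{def:mild}
The metric is \emph{mildly trapping of order $\varkappa\geq0$} in the strip if
there are a model $\cP$ and a properly supported $W\in\Psi^2_h(X)$ with the
following properties, uniformly in $\sigma$.
\begin{enumerate}
\item[(i)] $\WF(W)\cap\Gamma=\emptyset$. The principal symbol of $W$ is real
and scalar, non-negative near $S^*X$, and positive on $S^*X$ outside a compact
set.
\item[(ii)] For every $A\in\Psic(X)$ and $\phi\in L^2_g$ there is $u$ such
that, in $L^2_{\mathrm{loc}}(X)$,
$$
(\cP-iW)u=A\phi+O(h^\infty)\|\phi\|,\qquad u=O(h^{-1-\varkappa})\|\phi\|.
$$
\end{enumerate}
For $\cR_{d\delta}$, use closed forms and $\lambda=\sigma^2+(\nu+1)^2$ in the
definition of a model. The Hodge star turns this into the condition above in
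degree $n-k$.
\end{Def}

This includes the hypothesis of \cite[Section~4]{Vasy:Forms}, which is taken
from \cite[Section~2]{Vasy:Kerr}. There one adds to the extended system an
absorbing operator which vanishes near the trapped set and is elliptic outside
a neighborhood of it, and assumes that the result has an inverse of norm
$O(h^{-1-\varkappa})$. Over $X$ that system equals \eqref{eq:system} up to
multiplication on both sides by invertible bundle maps and powers of $x$, so
restricting its solutions to $X$ gives (i) and (ii). For $\cR_{d\delta}$, the
system in degree $k+1$ is a model through its second summand. The convexity
condition which is also imposed there will not be needed.

\begin{lemma}\label{lemma:trapped}
Suppose that $g$ is mildly trapping, $v\in\cD^r$, $\delta v^\sharp=0$, and that
\eqref{eq:escape} holds. Then $v=O(h^{-\varkappa}\cE)$ near $\Gamma$.
\end{lemma}

\begin{proof}
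Let $w=v^\sharp$. Over compact subsets of $X$, the map $v\mapsto w$ is
multiplication by $e^{-i(\log x)/h}$ and by an invertible bundle map, smooth
uniformly in $\sigma$. So microlocal bounds for $v$ and $w$ correspond under
the shift $\zeta\mapsto\zeta-d\log x$, and we work with $w$. By
\eqref{eq:intertwine} and \eqref{eq:sharp},
$\cP^\dagger w=\mu(Qv)^\sharp$, which is $O(h\cE)$ locally in $H^{r-1}_h$.

Choose $A\in\Psic(X)$ with scalar principal symbol, microlocally equal to the
identity near $\Gamma$, with $\WF(A)\cap\WF(W)=\emptyset$. The compact set
$$
F=\Gamma_f\cap\WF(A)\cap\WF(\Id-A)
$$
misses $\Gamma$, hence it misses $\Gamma_b$. So there is $t_0$ such that each
backward geodesic from $F$ meets the elliptic set of $W$ within time $t_0$. The
union $F'$ of the backward segments of length $t_0$ from $F$ is compact, and it
misses the invariant set $\Gamma$. Choose $A_\Gamma\in\Psic(X)$ elliptic on
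$\Gamma$, with $\WF(A_\Gamma)$ disjoint from $F'$ and from $\WF(\Id-A)$.

Given $\phi$ with $\|\phi\|=1$, let $u$ be the solution in
Definition~\ref{def:mild}(ii) with right hand side $A_\Gamma^\dagger\phi$. By
(E) and (P) applied to $\cP-iW$, we have $u=O(h^\infty)$ near $F$. Hence
$$
[\cP,A]u=hA'u+O(h^\infty),\qquad A'\in\Psic(X),\quad
\WF(A')\cap\Gamma_f=\emptyset.
$$
Also $A\cP u=A_\Gamma^\dagger\phi+O(h^\infty)$. These errors are compactly
supported and are $O(h^\infty)$ in every Sobolev norm, so
$$
\la\phi,A_\Gamma w\ra_g=\la Au,\cP^\dagger w\ra_g-h\la u,(A')^\dagger w\ra_g
+O(h^\infty)\|v\|_r.
$$
By \eqref{eq:escape}, $(A')^\dagger w=O(\cE)$. Each of the two pairings on the
right, including the factor $h$ in the second, is therefore
$O(h^{-1-\varkappa}\cdot h\cE)$. Taking the supremum over $\phi$ gives
$\|A_\Gamma w\|\leq Ch^{-\varkappa}\cE$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

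\end{document}
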